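# A one-step Galerkin proof of the existence of martingale solutions in stochastic fluid–structure interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit, Mensah and Moyo proved that a three-dimensional incompressible fluid enclosed by an elastic shell with transport noise has a weak martingale solution. We prove their theorem using one finite-dimensional stochastic differential equation and one passage to the limit. The key observation is that the fully coupled Galerkin system closes when the displacement of the shell is replaced by the volume it sweeps out.

## 1. Introduction

We consider the system

$$
\begin{aligned}
&\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla\pi,\qquad \operatorname{div}u=0 &&\text{in }\mathcal O_\eta,\\
&d\,\partial_t\eta+(\Delta^2\eta+g_\eta)\,dt+(\varkappa\cdot\nabla)\partial_t\eta\circ dB=0,\qquad u\circ\varphi_\eta=\partial_t\eta\,n &&\text{on }\Gamma .
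\end{aligned}
$$

Here $\eta$ is the normal displacement of the shell, $\mathcal O_\eta$ is the region it encloses, $g_\eta$ is the fluid traction, and $\varkappa$ is a solenoidal vector field.

**Known results.** Without noise, weak solutions were constructed for plates in [CDEG, G] and for curved shells by Lengeler and Růžička [LR]. Muha and Schwarzacher [MS] obtained the additional regularity $\eta\in L^2_tH^{2+s}$, $s<1/2$, and an abstract compactness criterion. Tawri and Čanić [TC] treated a stochastic problem in a flat two-dimensional geometry. Existence for the system above is due to Breit, Mensah and Moyo [BMM].

To our knowledge, theirs is the only proof. It has three stages:

1. The shell equation, the geometry and the convection are regularised, and the problem is linearised. The linear problem is solved by Galerkin approximation, pathwise uniqueness and the Gyöngy–Krylov argument.
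2. The nonlinearity is restored by a fixed point in a space of processes.
3. The regularisation is removed.

Each stage uses the criterion of [MS] and Jakubowski's non-metric version of Skorokhod's theorem. The recent paper [BM] adapts this construction to two dimensions, and [CG] treats a compressible variant with five successive limits. For a deterministic flat plate, Mîndrilă [M] couples the geometry at the Galerkin level by a Leray–Schauder argument.

**What is new.** The theorem is that of [BMM]; the proof is new. It has a single approximation parameter. It needs no regularised or linearised PDE, no fixed point, no uniqueness theorem for a PDE, no infinite-dimensional Itô formula, no Aubin–Lions-type lemma and no non-metric path space. It rests on three observations.

* **The Galerkin system closes.** The Piola transform preserves flux. Hence the swept volume $\theta=\int_0^\eta j\,dr$, where $j$ is the Jacobian of normal coordinates, stays in a fixed space of trigonometric polynomials.
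* **The fractional estimate holds at the Galerkin level.** An explicit solenoidal extension is left unchanged by the Piola transform, and it makes $(-\Delta)^s\theta$ an admissible test function.
* **Compactness is a statement at fixed time.** Countably many scalar momenta determine the velocity. Their convergence gives weak convergence at every time, and Rellich's theorem makes it strong.

The last step follows Hopf's argument for a fixed domain [H]. Piola-transformed bases and the normal part of the extension come from [LR]. Testing with a fractional derivative of the displacement is the idea of [MS], also used in [BMM]. We use no result from these papers.

Besides textbook facts on Sobolev spaces, finite-dimensional SDEs and weak convergence in Polish spaces, we use the following two results.

**(A)** [T, Ch. I, Thm. 1.6] On a bounded Lipschitz domain, smooth compactly supported solenoidal fields are dense in the solenoidal fields of $H^1_0$.

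**(B)** [DGT, Lemma 2.1] Let $B^N,B$ be Brownian motions on one probability space, each with its own filtration, and let $g^N,g$ be predictable for the respective filtrations. Suppose $B^N\to B$ in $C[0,T]$ and $g^N\to g$ in $L^2(0,T)$, both in probability. Then $\int_0^\cdot g^NdB^N\to\int_0^\cdot g\,dB$ in $L^2(0,T)$ in probability.

## 2. Setting and theorem

**Geometry.** Let $\Gamma$ be the flat two-torus. Let $\mathcal O\subset\mathbb R^3$ be a bounded open set whose boundary is parametrised by a smooth embedding $\varphi:\Gamma\to\mathbb R^3$, with outer unit normal $n$. Only finitely many derivatives of $\varphi$ are used.

Let $S_L=\{\operatorname{dist}(\cdot,\partial\mathcal O)<L\}$ be the maximal tubular neighbourhood. Then $X(y,r)=\varphi(y)+rn(y)$ maps $\Gamma\times(-L,L)$ diffeomorphically onto $S_L$. Its Jacobian $j=|\det\nabla X|$ is a polynomial in $r$. For $\eta\in H^2(\Gamma)$ with $\|\eta\|_\infty<L$, put

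$$
\mathcal O_\eta=(\mathcal O\setminus S_L)\cup\{X(y,r):-L<r<\eta(y)\},
$$

and $\varphi_\eta=X(\cdot,\eta)$, $j_\eta=j(\cdot,\eta)$, $j'_\eta=(\partial_rj)(\cdot,\eta)$.

**Velocities.** Fields on $\mathcal O_\eta$, and their gradients, are extended by zero. Let $\mathcal H=L^2(\mathbb R^3)^3\times L^2(\Gamma)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $H_\eta$ consist of the pairs $U=(u,v)\in\mathcal H$ such that $u=0$ off $\mathcal O_\eta$ and

$$
\int_{\mathcal O_\eta}u\cdot\nabla q\,dx=\int_\Gamma j_\eta\,v\;q\circ\varphi_\eta\,dy\qquad\text{for all }q\in C^\infty(\mathbb R^3).\tag{1}
$$

This says that $u$ is solenoidal and has the same normal trace as $vn$. It is the meaning of the coupling condition for $L^2$ fields. Membership in $H_\eta$ is preserved when $\eta_m\to\eta$ uniformly and $U_m\rightharpoonup U$ with $U_m\in H_{\eta_m}$.

Let $V_\eta$ consist of the $U\in H_\eta$ with $u\in H^1(\mathcal O_\eta)$ and $u\circ\varphi_\eta=vn$. The trace is taken along almost every normal line.

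**Test functions.** A *profile* is a function $\beta\in C^\infty[-L,0]$ that equals $0$ near $-L$ and $1$ near $0$. Put

$$I_\beta=\{z\in(-L,L):1+z\beta'>0\text{ on }[-L,0]\}.$$

This is an open interval, and every compact subset of $(-L,L)$ lies in $I_\beta$ for some profile $\beta$.

Suppose $\eta(\Gamma)\subset I_\beta$. The Hanzawa map $\Psi_\eta:\mathcal O\to\mathcal O_\eta$ is the homeomorphism given by $(y,r)\mapsto(y,r+\eta(y)\beta(r))$ in $S_L$ and by the identity elsewhere. The Piola transform

$$\mathcal J_\eta w=\big((\det\nabla\Psi_\eta)^{-1}\nabla\Psi_\eta\,w\big)\circ\Psi_\eta^{-1}$$

preserves solenoidality.

Let $\mathbb V$ be the space of solenoidal $w\in H^1(\mathcal O)^3$ with $w\circ\varphi=\phi\,n$ for some $\phi\in H^2(\Gamma)$. The *flux* $b_w=j(\cdot,0)\phi$ has mean zero. Set

$$\|w\|_{\mathbb V}=\|w\|_{H^1}+\|b_w\|_{H^2},\qquad \mathcal T_\eta w=(\mathcal J_\eta w,\ b_w/j_\eta).$$

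On the boundary, $\det\nabla\Psi_\eta=j_\eta/j(\cdot,0)$ and $\nabla\Psi_\eta\,n=n$. So $\mathcal T_\eta w$ satisfies the coupling condition, and it is exactly the test pair $(\mathcal J_\eta w,\iota_\eta\phi)$ of [BMM].

**The weak formulation.** Write $K=\varkappa\cdot\nabla$, $(\Phi,\psi)=\mathcal T_\eta w$ and $W=(\beta vn)\circ\Psi_\eta^{-1}$. Define

$$
\begin{aligned}
F(\eta,U;w)={}&\int_{\mathcal O_\eta}\big[\operatorname{curl}u\cdot(W\times\Phi)+u\cdot(u\cdot\nabla)\Phi-\nabla u:\nabla\Phi\big]dx\\
&+\int_\Gamma\Big[-\frac{j'_\eta}{j_\eta}v^2\psi-\Delta\eta\,\Delta\psi+\tfrac12vK^2\psi\Big]dy,\\
G(\eta,U;w)={}&-\int_\Gamma vK\psi\,dy .
\end{aligned}
$$

These are the drift and the noise coefficient of the Itô formulation in [BMM, §2.4]. To see this, let $\eta$ be a smooth motion with $\partial_t\eta=v$. Differentiating the Piola transform gives

$$\partial_t\Phi=(\Phi\cdot\nabla)W-(W\cdot\nabla)\Phi-\Phi\operatorname{div}W=\operatorname{curl}(W\times\Phi).$$

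On $\partial\mathcal O_\eta$ both $W$ and $\Phi$ are parallel to $n$, so $W\times\Phi=0$ there. Hence

$$
\int_{\mathcal O_\eta}u\cdot\partial_t\Phi=\int_{\mathcal O_\eta}\operatorname{curl}u\cdot(W\times\Phi),\qquad \int_\Gamma v\,\partial_t\psi=-\int_\Gamma\frac{j_\eta'}{j_\eta}v^2\psi .\tag{2}
$$

As in [BMM], this integration by parts gives the meaning of $\int u\cdot\partial_t\Phi$ for weak solutions.

Finally, put $\mathcal E(\eta,U)=\frac12\|U\|^2+\frac12\|\Delta\eta\|_2^2$. Fix any countable set $\mathcal B$ of profiles such that each compact subset of $(-L,L)$ lies in $I_\beta$ for some $\beta\in\mathcal B$.

**Theorem.** *Let $\eta_0\in H^2(\Gamma)$ with $\|\eta_0\|_\infty<L$, let $U_0=(u_0,\eta_1)\in H_{\eta_0}$, and let $\varkappa\in W^{1,\infty}(\Gamma)^2$ be solenoidal. There exist a stochastic basis with a complete right-continuous filtration, a Brownian motion $B$, a stopping time $\tau\le\infty$, and predictable processes $\eta$ and $U=(u,v)$ starting from $\eta_0$ and $U_0$, such that the following hold almost surely.*

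**(a)** *$\tau\ge t_0$ for a deterministic $t_0>0$, and $\|\eta(t)\|_\infty<L$ for $t<\tau$. If $\tau<\infty$, then $\|\eta(t)\|_\infty\to L$ as $t\uparrow\tau$.*

**(b)** *For all $t<\tau$ and $s<1/2$,*

$$\eta\in C([0,t]\times\Gamma)\cap L^\infty(0,t;H^2)\cap L^2(0,t;H^{2+s}),\qquad U\in C_w([0,t];\mathcal H),\qquad \partial_t\eta=v .$$

*Moreover $U(t)\in H_{\eta(t)}$ for every $t<\tau$, and $U(t)\in V_{\eta(t)}$ for almost every $t<\tau$.*

**(c)** *For all $t<\tau$,*

$$\mathcal E(\eta(t),U(t))+\int_0^t\|\nabla u\|_2^2\,dt'\le\mathcal E(\eta_0,U_0).$$

**(d)** *Let $\beta\in\mathcal B$, $w\in\mathbb V$ and $\tau_\beta=\inf\{t:\eta(t,\Gamma)\not\subset I_\beta\}$. Almost surely, for all $t<\tau_\beta$,*

$$
\langle U(t),\mathcal T_{\eta(t)}w\rangle=\langle U_0,\mathcal T_{\eta_0}w\rangle+\int_0^tF(\eta,U;w)\,dt'+\int_0^tG(\eta,U;w)\,dB .
$$

*Furthermore $\sup_{\beta\in\mathcal B}\tau_\beta=\tau$.*

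This is the main theorem of [BMM], with two points made explicit.

*The profile.* The set $\mathcal B$ may contain any prescribed profile, and (d) holds for as long as its Hanzawa map is nondegenerate. Every profile has $\max\beta'>1/L$, so no single profile serves for all $\|\eta\|_\infty<L$. This is why we use a family.

*The terminal time.* Given $T$, the solution lives on all of $[0,T]$ outside the event $\Omega_0=\{\tau\le T\}$. On $\Omega_0$ it lives until $\|\eta\|_\infty$ reaches $L$. This is the alternative stated in [BMM], with the terminal time read as depending on $\omega$. In terms of deterministic times, let $t_*=\operatorname{ess\,inf}\tau>0$. The solution exists almost surely on $[0,t_*)$, and the value $L$ is reached with positive probability before any later time. We make no assertion about $\mathbb P(\tau=t_*)$.

## 3. Deterministic lemmas

Let $R^2=2\mathcal E(\eta_0,U_0)+2$ and

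$$\mathcal A=\{\eta\in H^2(\Gamma):\|\eta\|_\infty\le L,\ \|\Delta\eta\|_2\le R\}.$$

This set is bounded in $H^2$. It is compact in $L^2$, in $C(\Gamma)$ and in $W^{1,q}$ for $q<\infty$, so these topologies coincide on it. We give $\mathcal A$ this topology.

In this section we fix a profile $\beta$, vanishing on $[-L,r_0]$ with $r_0>-L$, and a compact interval $I\subset I_\beta$. We assume

$$\eta\in\mathcal A_I:=\{\eta\in\mathcal A:\eta(\Gamma)\subset I\},\qquad\|U\|\le R,\qquad 0<s<\tfrac12 .$$

For $U\in V_\eta$ we write $D=1+\|\nabla u\|_2$. Constants do not depend on $\eta$ or $U$.

**Lemma 1.** *For $U\in V_\eta$ and $p<2$,*

$$\|u\circ\Psi_\eta\|_{W^{1,p}(\mathcal O)}+\|u\|_5+\|v\|_{H^s}\le CD,\qquad\|u\|_4^2\le CD^{5/3}.$$

*Suppose $\eta_m\to\eta$ in $\mathcal A_I$, $U_m\in V_{\eta_m}$, $U_m\rightharpoonup U$ in $\mathcal H$, and $\|\nabla u_m\|_2$ is bounded. Then $U\in V_\eta$, $\|\nabla u\|_2\le\liminf\|\nabla u_m\|_2$, and $U_m\to U$ in $L^4\times L^2$.*

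*Proof.* In $S_L$ we have $\det\nabla\Psi_\eta=(1+\eta\beta')\,j(y,r+\eta\beta)/j(y,r)$, which is bounded above and below. Also $|\nabla\Psi_\eta|\le C(1+|\nabla\eta|)$ is bounded in every $L^q$, $q<\infty$. The chain rule and Hölder's inequality give the $W^{1,p}$ bound, first for $u\in C^\infty\cap H^1(\mathcal O_\eta)$ and then by density.

For $p$ close to $2$, the space $W^{1,p}(\mathcal O)$ embeds in $L^5$ and has traces in $W^{1-1/p,p}(\Gamma)\subset H^s$. Interpolation between $L^2$ and $L^5$ gives the $L^4$ bound.

For the second part, Rellich's theorem gives $v_m\to v$ in $L^2(\Gamma)$. On each ball compactly contained in $\mathcal O_\eta$, it gives $u_m\to u$ in $L^2$, while $\nabla u_m\rightharpoonup\nabla u$. This proves the bound on $\nabla u$. Since $\partial\mathcal O_\eta$ is a null set, $u_m\to u$ in measure on $\mathbb R^3$, and the $L^5$ bound gives convergence in $L^4$.

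For $f\in C_c(\mathcal O)$, the functions $(f/\det\nabla\Psi_{\eta_m})\circ\Psi_{\eta_m}^{-1}$ converge uniformly. Changing variables therefore shows that $u_m\circ\Psi_{\eta_m}\rightharpoonup u\circ\Psi_\eta$ in $W^{1,p}(\mathcal O)$. So the trace condition passes to the limit. ∎

In $S_L$ we describe a vector field by its *flux components* $[w]=(w_\parallel,w_\perp)\in\mathbb R^2\times\mathbb R$, defined by

$$w=j^{-1}\big((w_\parallel\cdot\nabla_y)X+w_\perp n\big).$$

Then $j\operatorname{div}w=\operatorname{div}_yw_\parallel+\partial_rw_\perp$, and the Piola transform reads

$$
[\mathcal J_\eta w]\circ\Psi_\eta=\Big(\frac{w_\parallel}{1+\eta\beta'},\ \ w_\perp+\frac{\beta\,\nabla\eta\cdot w_\parallel}{1+\eta\beta'}\Big).\tag{3}
$$

Outside the layer $r>r_0$ we have $\mathcal J_\eta w=w$. In particular,

$$\|\mathcal J_\eta w\|_2\le C\|w\|_4.\tag{4}$$

**Lemma 2.** *Let $U\in V_\eta$ and $w\in\mathbb V$.*

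(i) *We have $\|\mathcal T_\eta w\|+|G|\le C\|w\|_{\mathbb V}$ and $|F|\le C(D^2+\|\eta\|_{H^{9/4}}^2)\|w\|_{\mathbb V}$.*

(ii) *Let $w$ be smooth on $\overline{\mathcal O}$. Then $\mathcal T_\eta w\in\mathcal H$ and $K\psi\in L^2$ depend continuously on $\eta\in\mathcal A_I$. Moreover*

$$F=\int\nabla u:Q(\eta,v)\,dx+f(\eta,U),\qquad\|Q\|_2\le C_w,\qquad|f|\le C_wD^{5/3},$$

*where $Q=0$ off $\mathcal O_\eta$. Both $Q\in L^2(\mathbb R^3)$ and $f$ are continuous in $(\eta,u,v)$ for the norm of $H^2\times L^4\times L^2$.*

*Proof.* The map $\eta\mapsto1/j_\eta$ is bounded in the algebra $H^2(\Gamma)$. It is continuous from $\mathcal A_I$ to $H^1$, and continuous for the $H^2$ norm. This settles all integrals over $\Gamma$.

(i) By (3), in the layer $r>r_0$ we have $|W\times\Phi|\circ\Psi_\eta\le C|v||w|$ and

$$|\nabla\Phi|\circ\Psi_\eta\le C(1+|\nabla\eta|^2)(|w|+|\nabla w|)+C|\nabla^2\eta||w|.$$

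No product $|\nabla\eta||\nabla^2\eta|$ occurs, because the factor $\nabla\eta$ in $\nabla\Psi_\eta^{-1}$ multiplies only $r$-derivatives.

On each surface $r=\text{const}$ we use $\|gw\|_{L^2(\Gamma)}\le C_\sigma\|g\|_{H^\sigma}\|w\|_{H^1(\Gamma)}$, valid for $\sigma>0$. Take $\sigma=1/24$. Lemma 1 and interpolation between $H^2$ and $H^{9/4}$ give $\|W\times\Phi\|_2\le CD\|w\|_{H^1}$ and

$$\|\nabla\Phi\|_2\le C(1+\|\eta\|_{H^{2+\sigma}})^2\|w\|_{H^1}\le C(1+\|\eta\|_{H^{9/4}})^{1/3}\|w\|_{H^1}.$$

Now (i) follows from (4), the bound $\|u\|_4^2\le CD^{5/3}$ and Young's inequality.

(ii) Let $Q$ collect the curl term and the viscous term, and let $f$ be the rest. By (3), at a point $x=X(y,r)\in\mathcal O_\eta$ with $r>r_0$,

$$\Phi=A_0+(A_1\cdot\nabla\eta)\,n,\qquad W\times\Phi=vA_2 .$$

Here the $A_k$ are smooth functions of $(x,\eta(y))$, which ranges in a compact set. Thus $\nabla\Phi$ is a combination of $1$, $\nabla\eta$, $\nabla\eta\otimes\nabla\eta$ and $\nabla^2\eta$ with coefficients of the same kind. When $\eta$ converges uniformly, these coefficients, multiplied by $1_{\mathcal O_\eta}$, converge boundedly and almost everywhere. All claims follow from Hölder's inequality and dominated convergence. ∎

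Choose a smooth function $\gamma(r)$ with $\gamma=0$ near $-L$ and $\gamma=1$ for $r\ge r_0$. For $b\in L^2(\Gamma)$ of mean zero, define

$$[Eb]=\big(-\gamma'\,\nabla\Delta^{-1}b,\ \gamma\,b\big)\quad\text{in }S_L,\qquad Eb=0\quad\text{in }\mathcal O\setminus S_L .$$

This field is solenoidal and does not depend on $\eta$. We restrict it to $\mathcal O$ or $\mathcal O_\eta$ as needed. On either set, $\|Eb\|_{H^k}\le C\|b\|_{H^k}$ for $k=0,1$.

**Lemma 3.**

(i) *$(Eb,b/j_\eta)\in H_\eta$.*

(ii) *If $b\in H^2$, then $Eb\in\mathbb V$ has flux $b$. Moreover $\mathcal T_\eta Eb=(Eb,b/j_\eta)$ and $W\times Eb=0$.*

(iii) *If $U\in V_\eta$ and $b$ is smooth, then $\big|\int_{\mathcal O_\eta}u\cdot E(-\Delta)^sb\,dx\big|\le CD\|b\|_2$.*

*Proof.* (i) The function $\gamma'$ is supported in $r\le r_0$, and $r_0<\min\eta$. So we may integrate by parts in $y$, obtaining

$$\int_{\mathcal O_\eta}Eb\cdot\nabla q\,dx=\int_\Gamma\int_{-L}^{\eta}b\,\partial_r(\gamma q)\,dr\,dy=\int_\Gamma b\;q\circ\varphi_\eta\,dy .$$

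(ii) For $r\ge r_0$ we have $[Eb]=(0,b(y))$. This field is parallel to $n$ and is unchanged by (3). Elsewhere $\Psi_\eta$ is the identity and $W=0$.

(iii) Since $2s<1$, the tangential part of $E(-\Delta)^sb$ has $L^2$ norm at most $C\|b\|_2$. The normal part contributes $\int_\Gamma A\,(-\Delta)^sb\,dy$, where

$$A=\int_{-L}^{\eta}\gamma\,u\cdot n\,dr=\int_{-L}^0\gamma\,(1+\eta\beta')\,(u\circ\Psi_\eta)\cdot n\,dr .$$

By Lemma 1 and Hölder's inequality, $\|A\|_{W^{1,p}(\Gamma)}\le CD$ for every $p<2$. For $p=1/(1-s)$ this space embeds in $H^{2s}$. ∎

Let $e_1,e_2,\dots$ be the real orthonormal Fourier basis of the mean-zero functions on $\Gamma$. Order it so that $-\Delta e_k=\lambda_ke_k$ with $\lambda_k$ nondecreasing; then $\lambda_k\le Ck$. Let $(z_k)$ be an $H^1$-dense sequence in the solenoidal fields of $C_c^\infty(\mathcal O)^3$. Put

$$\mathcal W_\beta=\{Ee_k:k\ge1\}\cup\{z_k:k\ge1\}.$$

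The span of $\mathcal W_\beta$ is dense in $\mathbb V$, by (A) applied to $w-Eb_w$.

**Lemma 4.** *If $U\in H_\eta$ and $\langle U,\mathcal T_\eta w\rangle=0$ for all $w\in\mathcal W_\beta$, then $U=0$.*

*Proof.* It suffices to show that $U$ lies in the closed span $Y$ of $\mathcal T_\eta\mathcal W_\beta$. By (1), $b=j_\eta v$ has mean zero. By Lemma 3, $(Eb,v)\in Y\cap H_\eta$. After subtracting this pair we may assume $v=0$. Then (1) says that $u$ is solenoidal in all of $\mathbb R^3$.

Take $0\le\zeta\in C_c^\infty(-L,L)$ with $\zeta=1$ on $I$. At positive times, the flow of $-\zeta(r)n$ maps $\overline{\mathcal O_\eta}$ into $\mathcal O_\eta$. The Piola transforms of $u$ under this smooth flow are therefore solenoidal and compactly supported in $\mathcal O_\eta$. They tend to $u$ in $L^2$ as the time tends to zero. After mollifying, we may assume that $u\in C_c^\infty(\mathcal O_\eta)^3$.

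By (3), $\mathcal J_\eta^{-1}u$ lies in $L^4$ and has compact support in $\mathcal O$. It is solenoidal, being the $L^4$ limit of $\mathcal J_{\eta_m}^{-1}u$ for smooth $\eta_m\to\eta$ in $H^2$. Mollifying again, we see that it is an $L^4$ limit of fields $z_k$. By (4), $(u,0)\in Y$. ∎

We also need two elementary inequalities on $\Gamma$. If $\mu\in C^{0,1/2}(\Gamma)$, then

$$\|\mu g\|_{H^s}\le C\|g\|_{H^s}.\tag{5}$$

If in addition $\min\mu>0$, then

$$\int_\Gamma\mu g\,(-\Delta)^sg\ge\delta\|g\|_{H^s}^2-C\|g\|_2^2.\tag{6}$$

The constants $C$ and $\delta>0$ depend only on $s$, on $\|\mu\|_{C^{0,1/2}}$ and, in (6), on $\min\mu$. To prove both, write $\partial^hg=g(\cdot+h)-g$. Plancherel's theorem gives

$$\int_\Gamma g_1(-\Delta)^sg_2=c_s\int_{\mathbb R^2}\int_\Gamma\partial^hg_1\,\partial^hg_2\,dy\,\frac{dh}{|h|^{2+2s}}.$$

Now use $\partial^h(\mu g)=\mu(\cdot+h)\partial^hg+g\,\partial^h\mu$, Young's inequality, and $\int\min(|h|,1)|h|^{-2-2s}dh<\infty$.

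## 4. The Galerkin system

### 4.1 Test fields

To reach the level $L$ in a single limit, we use all profiles together and switch each one off before it degenerates.

A *chart* is a pair $(\beta,I)$, where $\beta\in\mathcal B$ and $I\subset I_\beta$ is a compact interval with rational endpoints. Enumerate the charts by $c=1,2,\dots$.

The sets $\mathcal A_I$ and $\{\eta\in\mathcal A:\eta(\Gamma)\not\subset I_\beta\}$ are disjoint compact subsets of the Hilbert space $L^2(\Gamma)$. Covering the first by finitely many small balls, we find a smooth $\chi_c:L^2(\Gamma)\to[0,1]$ equal to $1$ near the first set and to $0$ near the second. By compactness, $\mathcal A\cap\operatorname{supp}\chi_c\subset\mathcal A_{I'}$ for some compact interval $I'\subset I_\beta$. So Section 3 applies on this support.

Using the profile of the chart $c$, define

$$\mathcal T^c_\eta w=\chi_c(\eta)\mathcal T_\eta w,\qquad G^c=\chi_c(\eta)G,\qquad F^c=\chi_c(\eta)F+\chi_c'(\eta)[v]\,\langle U,\mathcal T_\eta w\rangle .$$

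All three are set to zero off $\operatorname{supp}\chi_c$. The last term accounts for the time derivative of the cut-off.

Let $\Lambda$ be the countable set of pairs $i=(c,w)$, where $c=(\beta,I)$ is a chart and $w\in\mathcal W_\beta$. We write

$$Z_i(\eta)=\mathcal T_\eta^cw,\qquad F_i=F^c(\cdot,\cdot\,;w),\qquad G_i=G^c(\cdot,\cdot\,;w).$$

Let $\Lambda_N$ be the finite subset with $c\le N$ and $w\in\{Ee_k,z_k:k\le N\}$.

### 4.2 The equations

We describe the shell by the *swept volume*

$$\theta(y)=\int_0^{\eta(y)}j(y,r)\,dr .$$

Since $j>0$, the value $\eta(y)$ is a smooth function of $(y,\theta(y))$ as long as $|\eta|<L$.

The unknowns are $\theta\in\mathcal P_N=\operatorname{span}\{1,e_1,\dots,e_N\}$ and the *momenta* $p\in\mathbb R^{\Lambda_N}$. We restrict $\theta$ to the open subset of $\mathcal P_N$ on which $\|\eta\|_\infty<L$ and $\|\Delta\eta\|_2<R$. Put

$$M=\big(\langle Z_i(\eta),Z_l(\eta)\rangle\big)_{i,l\in\Lambda_N}+\tfrac1N\mathrm{Id},\qquad\alpha=M^{-1}p,\qquad U=(u,v)=\sum_{i\in\Lambda_N}\alpha_iZ_i(\eta).$$

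The term $\frac1N\mathrm{Id}$ makes $M$ invertible even when the $Z_i$ are linearly dependent. We have $U\in V_\eta$ and

$$p_i=\langle U,Z_i(\eta)\rangle+\alpha_i/N.\tag{7}$$

The Galerkin system is

$$
\dot\theta=\sum_{i=(c,w)\in\Lambda_N}\alpha_i\,\chi_c(\eta)\,b_w,\qquad dp_i=F_i(\eta,U)\,dt+G_i(\eta,U)\,dB\quad(i\in\Lambda_N).\tag{8}
$$

Each flux $b_w$ is either $0$ or one of $e_1,\dots,e_N$. So the first right-hand side lies in $\mathcal P_N$, and **the system is closed**. That right-hand side equals $j_\eta v$, while $\dot\theta=j_\eta\partial_t\eta$. Hence $\partial_t\eta=v$ holds exactly.

Let $\theta(0)$ be the Fourier projection onto $\mathcal P_N$ of the swept volume of $\eta_0$. For large $N$ the corresponding displacement $\eta_0^N$ is defined, and $\eta_0^N\to\eta_0$ in $H^2$. We take $N$ so large that $2\mathcal E(\eta_0^N,U_0)\le R^2-1$, and we set $p_i(0)=\langle U_0,Z_i(\eta_0^N)\rangle$.

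**Proposition 5.** *System (8) has a global strong solution. Almost surely, for all $t\ge0$,*

$$\mathcal E(\eta(t),U(t))+\frac{|\alpha(t)|^2}{2N}+\int_0^t\|\nabla u\|_2^2\,dt'\le\mathcal E(\eta_0^N,U_0).\tag{9}$$

*Proof.* Pulling the integrals back to $\mathcal O$ shows that the coefficients are smooth in $(\theta,p)$. So a strong solution exists until it leaves every compact subset of the state space.

We first note a form of Bessel's inequality: if $Y\in\mathcal H$ and $h_i=\langle Y,Z_i\rangle$, then

$$h\cdot M^{-1}h\le\|Y\|^2.\tag{10}$$

Indeed, for $\xi=M^{-1}h$ we have $h\cdot\xi=\langle Y,\sum\xi_iZ_i\rangle\le\|Y\|(\xi\cdot M\xi)^{1/2}=\|Y\|(h\cdot\xi)^{1/2}$.

Consider $e=\frac12p\cdot M^{-1}p=\frac12\|U\|^2+\frac1{2N}|\alpha|^2$. By (10), $e(0)\le\frac12\|U_0\|^2$. The matrix $M$ is $C^1$ in time. With $\mathbf F=(F_i)$ and $\mathbf G=(G_i)$, Itô's formula gives

$$de=\big(\alpha\cdot\mathbf F-\tfrac12\alpha\cdot\dot M\alpha+\tfrac12\mathbf G\cdot M^{-1}\mathbf G\big)dt+\alpha\cdot\mathbf G\,dB .$$

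Since $K$ is skew-symmetric, $G_i=\langle(0,Kv),Z_i\rangle$. Thus $\alpha\cdot\mathbf G=\int vKv=0$, and $\mathbf G\cdot M^{-1}\mathbf G\le\|Kv\|_2^2$ by (10).

Write $Z_i=(\Phi_i,\psi_i)$. The boundary of $\mathcal O_\eta$ moves with the smooth solenoidal field $u$. Reynolds' transport theorem therefore gives

$$\tfrac12\alpha\cdot\dot M\alpha=\sum_i\alpha_i\Big[\int_{\mathcal O_\eta}u\cdot\big(\partial_t\Phi_i+(u\cdot\nabla)\Phi_i\big)+\int_\Gamma v\,\partial_t\psi_i\Big].$$

By (2) and the product rule, these are exactly the time-derivative and convective terms of $\alpha\cdot\mathbf F$. What remains is

$$\alpha\cdot\mathbf F-\tfrac12\alpha\cdot\dot M\alpha=-\|\nabla u\|_2^2-\tfrac12\tfrac d{dt}\|\Delta\eta\|_2^2-\tfrac12\|Kv\|_2^2 .$$

This proves (9) on the interval of existence.

By (9), $\|\Delta\eta\|_2^2\le R^2-1$, and $p$ is bounded by (7). Choose $\ell_N\in(\|\eta_0^N\|_\infty,L)$ such that $\chi_1,\dots,\chi_N$ vanish at every $\eta\in\mathcal A$ with $\|\eta\|_\infty>\ell_N$. In that open region $\dot\theta=0$, so the solution cannot enter it. The solution thus stays in a compact subset of the state space and is global. ∎

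### 4.3 Fractional regularity

**Proposition 6.** *For every chart $c$, every $s\in(0,\frac12)$ and every $T<\infty$,*

$$\sup_{N\ge c}\ \mathbb E\int_0^T\chi_c(\eta)\,\|\eta\|_{H^{2+s}}^2\,dt<\infty .$$

*Proof.* Let $b=(-\Delta)^s\theta=\sum_{k\le N}b_ke_k$. Write $p_k,\alpha_k$ for the components with index $(c,Ee_k)$, and put $Y=\sum_{k\le N}b_kp_k$. The coefficients $b_k$ are $C^1$ in time, so (7) and (8) give

$$
dY=\Big[F^c(\eta,U;Eb)+\langle U,\mathcal T^c_\eta E\dot b\rangle+\frac1N\sum_k\dot b_k\alpha_k\Big]dt+G^c(\eta,U;Eb)\,dB.\tag{11}
$$

All constants below are deterministic and independent of $N$.

By (9), $\|\theta\|_{H^2}+\|\dot\theta\|_2\le C$ and $|\alpha|\le R\sqrt N$. So the sum in (11), with its factor $1/N$, is at most $CN^{-1/2}\lambda_N^s\le C$. Moreover $b$ is bounded in $H^{2-2s}$, hence in $L^\infty\cap W^{1,q}$ for some $q>2$. By (7), $|Y|\le C$.

The other terms in (11) vanish unless $\eta\in\operatorname{supp}\chi_c$, which we now assume. Then $a=1/j_\eta$ is bounded in $H^2\subset C^{0,1/2}$ and bounded away from zero. The shell test function is $\psi=ab$, and

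$$\|\psi\|_\infty+\|\psi\|_{H^1}+\|\nabla^2\psi-a\nabla^2b\|_2\le C.\tag{12}$$

*Lower-order terms.* The coefficient $G^c$, the term containing $\chi_c'$ and the term containing $v^2\psi$ are bounded by $C$. By Lemma 3(ii), the curl term in $F$ vanishes, and the other two fluid terms are at most $C(\|u\|_4^2+D)\|b\|_{H^1}\le CD^2$.

*Time derivative of the test function.* We have $\dot b=(-\Delta)^s(j_\eta v)$. Lemma 3(iii), (5) and Lemma 1 give

$$|\langle U,\mathcal T_\eta E\dot b\rangle|\le CD+C\|av\|_{H^s}\|j_\eta v\|_{H^s}\le CD^2 .$$

*Itô correction.* Since $\varkappa$ is Lipschitz, (12) shows that $K^2\psi-a\,\varkappa\otimes\varkappa:\nabla^2b$ is bounded in $L^2$. By (5) and Lemma 1,

$$\Big|\int_\Gamma vK^2\psi\Big|\le C+C\|v\|_{H^s}\|\nabla^2b\|_{H^{-s}}\le C+CD\|\Delta\theta\|_{H^s}.$$

*Elastic term.* The chain rule gives $\Delta\eta=a\Delta\theta+\rho$, where $\rho$ is a quadratic polynomial in $\nabla\eta$ with coefficients smooth in $(y,\eta)$. Thus $\rho$ is bounded in $W^{1,4/3}\subset H^{1/2}$. By (12), (5) and (6),

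$$\int_\Gamma\Delta\eta\,\Delta\psi\ \ge\int_\Gamma(a^2\Delta\theta+a\rho)\,(-\Delta)^s\Delta\theta-C\ \ge\ \frac\delta2\|\Delta\theta\|_{H^s}^2-C .$$

The same formula for $\Delta\eta$ and (5) give $\|\eta\|_{H^{2+s}}\le C(1+\|\Delta\theta\|_{H^s})$.

By Young's inequality, the drift in (11) is therefore at most $CD^2-\delta'\chi_c(\eta)\|\eta\|_{H^{2+s}}^2$ for some $\delta'>0$. Integrate in time and take expectations. The stochastic integral has a bounded integrand and hence mean zero. Since $|Y|\le C$ and $\int_0^TD^2\,dt\le C_T$ by (9), the claim follows. ∎

## 5. Proof of the theorem

We now write $\eta^N,U^N,p^N$ for the Galerkin solution and set $p_i^N=0$ for $i\notin\Lambda_N$.

### Step 1. Tightness

By (9), $\eta^N$ takes values in $\mathcal A$ and is $R$-Lipschitz in time with values in $L^2$. The inequality $\|g\|_\infty^2\le C\|g\|_2\|g\|_{H^2}$ gives

$$\|\eta^N(t)-\eta^N(t')\|_\infty\le C|t-t'|^{1/2}.\tag{13}$$

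By Lemma 2, $|p_i^N(0)|+|G_i|\le C_i$ and $|F_i|\le C_iD^{5/3}$. Hölder's inequality, (9) and the Burkholder–Davis–Gundy inequality yield

$$\mathbb E|p_i^N(t)-p_i^N(t')|^{12}\le C_{i,T}|t-t'|^2\qquad(t,t'\le T).$$

By the Arzelà–Ascoli theorem and Kolmogorov's criterion, the laws of $(B,\eta^N,p^N)$ are tight on the Polish space $C([0,\infty);\mathbb R\times\mathcal A\times\mathbb R^\Lambda)$. The theorems of Prokhorov and Skorokhod give a subsequence and copies on a new probability space such that, almost surely,

$$(B^N,\eta^N,p^N)\to(B,\eta,p)\quad\text{locally uniformly in time}.$$

A strong solution of (8) is an adapted measurable function of its Brownian motion. So the copies solve (8) driven by $B^N$, and Propositions 5 and 6 hold for them.

The increments of $B^N$ after time $t$ are independent of $(B^N,\eta^N,p^N)|_{[0,t]}$, and this property passes to the limit. Hence $B$ is a Brownian motion for the usual augmentation of the filtration generated by $(B,\eta,p)$. This is our stochastic basis.

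Define

$$\mathcal A^\circ=\{\eta\in\mathcal A:\|\eta\|_\infty<L\},\qquad\mathcal G=\{(\omega,t):\eta(t)\in\mathcal A^\circ\},\qquad\tau=\inf\{t:\|\eta(t)\|_\infty=L\}.$$

Assertion (a) follows from $\eta(0)=\eta_0$ and (13).

### Step 2. Weak convergence at every time

Let $\Sigma$ be the set of $(\eta,p)\in\mathcal A^\circ\times\mathbb R^\Lambda$ for which there is $U\in H_\eta$ with

$$\|U\|\le R,\qquad\langle U,Z_i(\eta)\rangle=p_i\quad\text{for all }i\in\Lambda .$$

Some chart has $\chi_c(\eta)=1$, so this $U$ is unique by Lemma 4. Call it $\mathsf U(\eta,p)$, and put $\mathsf U=0$ off $\Sigma$. We claim:

> If $\eta_m\to\eta$ in $\mathcal A^\circ$, $U_m\in H_{\eta_m}$, $\|U_m\|\le R$, and $\langle U_m,Z_i(\eta_m)\rangle\to p_i$ for all $i$, then $(\eta,p)\in\Sigma$ and $U_m\rightharpoonup\mathsf U(\eta,p)$.

Indeed, $Z_i(\eta_m)\to Z_i(\eta)$ strongly by Lemma 2(ii). So every weak cluster point of $(U_m)$ lies in $H_\eta$ and has momenta $p$, and there is only one such point.

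The claim shows that $\Sigma$ is closed in $\mathcal A^\circ\times\mathbb R^\Lambda$ and that $\mathsf U$ is weakly continuous on $\Sigma$. Thus $\mathsf U$ is Borel, and

$$U(t):=\mathsf U(\eta(t),p(t))$$

is a predictable process.

By (7) and (9), $|p_i^N-\langle U^N,Z_i(\eta^N)\rangle|\le R/\sqrt N$ for $i\in\Lambda_N$. Applying the claim again, we find that almost surely

$$(\eta(t),p(t))\in\Sigma\quad\text{and}\quad U^N(t)\rightharpoonup U(t)\qquad\text{whenever }\eta(t)\in\mathcal A^\circ.\tag{14}$$

Consequently, on $[0,\tau)$ the process $U$ is weakly continuous, $U(t)\in H_{\eta(t)}$, and $\partial_t\eta=v$. Since $p_i(0)=\langle U_0,Z_i(\eta_0)\rangle$, we have $U(0)=U_0$. The identity $p_i=\langle U,Z_i(\eta)\rangle$ holds at all times, because both sides vanish off $\mathcal G$.

### Step 3. Regularity and strong convergence

By (9) and Fatou's lemma, almost surely $\liminf\|\nabla u^N(t)\|_2<\infty$ for almost every $t$. Lemma 1 and (14) then give $U(t)\in V_{\eta(t)}$ and $\|\nabla u(t)\|_2\le\liminf\|\nabla u^N(t)\|_2$ almost everywhere on $\mathcal G$. Taking the lower limit in (9) proves (c).

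Fatou's lemma and Proposition 6 also give

$$\mathbb E\int_0^T\big(1_{\mathcal G}\|\nabla u\|_2^2+\chi_c(\eta)\|\eta\|_{H^{2+s}}^2\big)\,dt<\infty\tag{15}$$

for all $c$, $T$ and $s<1/2$. For $t<\tau$, some chart has $\chi_c(\eta)=1$ throughout $[0,t]$. Using countably many values of $s$ and $T$, we obtain the rest of (b).

Next fix $c$ and $T$, and put

$$
\begin{aligned}
d_N&=\|\eta^N-\eta\|_{H^2}+\|u^N-u\|_4+\|v^N-v\|_2,\\
h_N&=\|\nabla u^N\|_2^2+\chi_c(\eta^N)\|\eta^N\|_{H^{9/4}}^2 .
\end{aligned}
$$

Consider a point $(\omega,t)$ with $\chi_c(\eta(t))>0$. Along any subsequence on which $h_N$ is bounded at this point, $d_N\to0$. This follows from (14), Lemma 1 and the compact embedding $H^{9/4}\subset H^2$. In other words, $d_N1_{\{h_N\le m\}}\to0$ pointwise on $\{\chi_c(\eta)>0\}$, for each $m$.

By (9) and Proposition 6, the subset $\{h_N>m\}$ of $\Omega\times(0,T)$ has measure at most $C/m$, uniformly in $N$. Hence $d_N\to0$ in measure on $\{\chi_c(\eta)>0,\ t<T\}$. Countably many such sets cover $\mathcal G$. After passing to a diagonal subsequence,

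$$(\eta^N,u^N,v^N)\to(\eta,u,v)\quad\text{in }H^2\times L^4\times L^2,\ \text{almost everywhere on }\mathcal G.\tag{16}$$

### Step 4. The equation

Fix $i=(c,w)\in\Lambda$ and $T<\infty$. By Lemma 2(ii),

$$F_i(\eta^N,U^N)=\int\nabla u^N:Q^N\,dx+f^N .$$

Here $Q^N$ and $f^N$ now include the factor $\chi_c$, and $f^N$ also includes the term containing $\chi_c'$. Define $Q$ and $f$ in the same way from $(\eta,U)$.

For almost every $(\omega,t)$ we have $Q^N\to Q$ in $L^2(\mathbb R^3)$ and $f^N\to f$. If $\eta(t)\in\operatorname{supp}\chi_c$, this follows from (16). Otherwise all these quantities vanish for large $N$.

Fix a typical $\omega$. The norms $\|Q^N(t)\|_2$ are uniformly bounded, and $f^N$ is bounded in $L^{6/5}(0,T)$. Therefore

$$Q^N\to Q\ \text{ in }L^2((0,T)\times\mathbb R^3),\qquad f^N\to f\ \text{ in }L^1(0,T).$$

The gradients $\nabla u^N$ are bounded in $L^2((0,T)\times\mathbb R^3)$. By (14) they converge to $\nabla u$ in distributions, hence weakly in $L^2$, on the open set

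$$\{(t,x):0<t<T,\ \eta(t)\in\mathcal A^\circ,\ x\in\mathcal O_{\eta(t)}\}.$$

Outside this set $Q=0$. It follows that $\int_0^tF_i(\eta^N,U^N)\,dt'\to\int_0^tF_i(\eta,U)\,dt'$ for all $t\le T$.

By (14) and Lemma 2, $G_i(\eta^N,U^N)\to G_i(\eta,U)$ pointwise and boundedly. So (B) applies to the stochastic integrals. Passing to the limit in (8) gives

$$
\langle U(t),\mathcal T^c_{\eta(t)}w\rangle=\langle U_0,\mathcal T^c_{\eta_0}w\rangle+\int_0^tF^c(\eta,U;w)\,dt'+\int_0^tG^c(\eta,U;w)\,dB.\tag{17}
$$

This holds first for almost every $t$. The left side is $p_i(t)$, so both sides are continuous and (17) holds for all $t$.

Every term of (17) is linear in $w$. By Lemma 2(i), (15) and Doob's inequality, every term is a bounded map of $w\in\mathbb V$ for the norm $\mathbb E\sup_{t\le T}|\cdot|$. Since the span of $\mathcal W_\beta$ is dense, (17) holds for all $w\in\mathbb V$.

Finally, let $\beta\in\mathcal B$ and let $c=(\beta,I)$ be a chart. Until $\eta$ first leaves $\mathcal A_I$, we have $\chi_c(\eta)=1$ and $\chi_c'(\eta)=0$. Up to that stopping time, (17) is the equation in (d). As $I$ increases to $I_\beta$, these stopping times increase to $\tau_\beta$. Moreover $\sup_\beta\tau_\beta=\tau$, because $\eta([0,t]\times\Gamma)$ is a compact subset of $(-L,L)$ for each $t<\tau$. This proves (d) and completes the proof. ∎
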